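\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\up}{\upsilon}

\title{The Small-Noise Limit of Cross-Validation Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiegler and Waizmann showed that if every player has a finest feasible partition, small-noise limits of Cross-Validation Equilibria (CVE) are analogy-based expectations equilibria. We prove the converse for generic payoffs, with the optimal rate: the Hausdorff distance between the two equilibrium sets is at most linear in the size of the noise, uniformly over all noise distributions. The result extends to $K$-means clustering and to arbitrary collections of prunings of a regression tree, where the limit equilibria may mix over models. It does not extend to all families of models: for one family it fails on an open set of payoffs. It holds for every family once models carry generic costs, however small. We also give one-sided rates for all finite games. With two players and finest partitions, the sharp exponent is $2/3$.
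\end{abstract}

\section{Introduction}

In a Cross-Validation Equilibrium (CVE), due to Spiegler and Waizmann (2026, henceforth SW), players act on forecasts supplied by machine-learning (ML) agents. An ML agent sees a noisy sample of equilibrium outcomes. It pools the player's types according to the feasible partition that predicts best out of sample, and reports the sample average in each cell. Behavior, data and models are determined jointly, which makes CVE hard to compute. It is therefore useful to know when the noiseless version of the model is a reliable guide.

SW's Proposition 2 gives half of an answer. Suppose that the game is finite, that the noise is i.i.d., symmetric and finitely supported, and that one of each player's feasible partitions refines all the others. Then every small-noise limit of CVE is an Analogy-Based Expectations Equilibrium (ABEE, Jehiel 2005) for these finest partitions. Three questions remain. Which ABEE arise as limits? How fast is the convergence? And what happens if there is no finest partition, as when the number of cells is capped?

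Our main result, Proposition \ref{main}, answers these questions for generic payoffs, under a condition on the feasible partitions that we call \emph{identification}. There are finitely many noiseless equilibria. If the noise has root mean square $s$, then each CVE is within $Cs$ of a noiseless equilibrium, and each noiseless equilibrium is within $Cs$ of a CVE. The constant $C$ is independent of the noise distribution, which may be biased, correlated, discrete or continuous. The linear rate cannot be improved.

Identification holds, under every prior, for families with a finest partition. It also holds for the family of all partitions with at most $K$ cells, and for any collection of prunings of a fixed tree. One might hope to dispense with the condition, but we show that this is impossible. There is an open set of games in which vanishing Gaussian noise eliminates some of the noiseless equilibria. If models carry generic costs, no condition on the family is needed.

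Section \ref{model} sets up the model, and Section \ref{results} states the results. Section \ref{apps} uses three games to show that they are sharp. Section \ref{lit} discusses earlier work. The remaining proofs are in the Appendix.

\section{The Model}\label{model}

We use SW's model, with weaker assumptions on actions and noise. There are finitely many players, a finite set of states $\Theta$, and finite type sets $T_i$. The prior $\mu$ over states and type profiles gives every type positive probability. Action sets $A_i$ are compact metric spaces. We call the game \emph{finite} if they are finite; this places no restriction on the noise.

Player $i$'s payoff depends on her action, her type and a scalar outcome:
\[
u_i(a,t,x)=\alpha_i(a,t)+\beta_i(a,t)\,x .
\]
Under a profile $\sigma$ of strategies $\sigma_j:T_j\to\Delta(A_j)$, her expected outcome is
\[
x_i^\sigma(t)=b_i(t)+\bbE^\sigma[f_i(\theta,a_{-i})\mid t_i=t].
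\]
The functions $\alpha_i,\beta_i,f_i$ are continuous. The intercept $b_i\in\R^{T_i}$ is discussed below.

Equip $\R^{T_i}$ with the inner product $\langle x,x'\rangle=\sum_t\mu(t)x(t)x'(t)$ and its norm $\|\cdot\|$. Let $x(M)$ be the $\mu$-weighted mean of $x$ on $M\subseteq T_i$. For a partition $\Pi$ of $T_i$, let $P_\Pi x$ assign to each type the mean of $x$ on its cell. Then $P_\Pi$ is an orthogonal projection. The \emph{squared bias} of $\Pi$ is $D_\Pi(x)=\|x-P_\Pi x\|^2$.

The training sample is $x+\ve$, where $x=x_i^\sigma$ and $\ve$ has an arbitrary Borel distribution $\up_i$ on $\R^{T_i}$. The ML agent picks a partition from a nonempty family $\cP_i$. Up to a constant contributed by the validation noise, the expected out-of-sample error of $\Pi$ is
\begin{equation}\label{loss}
\|P_\Pi(x+\ve)-x\|^2=D_\Pi(x)+\|P_\Pi\ve\|^2 .
\end{equation}
A pure strategy $g:T_i\to A_i$ is a \emph{best reply} to $z\in\R^{T_i}$ if $g(t)$ maximizes $u_i(\cdot,t,z(t))$ for every $t$.

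\begin{definition}[SW]
A pair $(\Pi,g)$ is compatible with $(x,\ve)$ if $\Pi$ minimizes \eqref{loss} over $\cP_i$ and $g$ is a best reply to $P_\Pi(x+\ve)$. A profile $\sigma$ is a CVE if for each $i$ there is a random triple $(\ve,\Pi,g)$ such that $\ve\sim\up_i$, the pair $(\Pi,g)$ is almost surely compatible with $(x_i^\sigma,\ve)$, and $g(t)\sim\sigma_i(\cdot\mid t)$ for every $t$.
\end{definition}

Let $\cE(\up)$ be the set of CVE. We measure the noise by
\[
m(\up)=\max_i\bbE\min\{\|\ve_i\|,1\},\qquad s(\up)=\max_i\big(\bbE\|\ve_i\|^2\big)^{1/2}.
\]
Clearly $m(\up)\le s(\up)$. Under SW's assumptions, $s(\up)$ is the standard deviation of the noise.

Write $\cE(0)$ for the set of \emph{noiseless equilibria}. In these, player $i$ mixes over the partitions in
\[
O_i(x)=\arg\min_{\Pi\in\cP_i}D_\Pi(x),\qquad x=x_i^\sigma,
\]
and best-replies to the resulting prediction $P_\Pi x$. If every $\cP_i$ has a \emph{finest partition}, one that refines all its members, then $\cE(0)$ is the set of ABEE for these partitions (see Lemma \ref{oracle}). With a cap on the number of cells, it is the counterpart in this model of Jehiel and Weber's (2025) clustered distributional ABEE.

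\paragraph{An illustrative example}
Take three equally likely types, allow at most two cells, and let $x=(-1,\xi,1)$ with $\xi$ and $\ve$ small. By \eqref{loss}, pooling the middle type with the first is optimal if and only if
\[
4\xi\le(\ve_1-\ve_2)^2-(\ve_2-\ve_3)^2 .
\]
Otherwise the middle type is pooled with the third. Its belief is near $-\frac12$ in one case and near $\frac12$ in the other. Beliefs can thus remain random as the noise vanishes. Moreover, the choice of model reacts to changes in $x$ of order $s^2$, whereas the choice of action given the model reacts to changes of order $s$. The same draw of $\ve$ drives both choices.

\paragraph{Discussion}
Let $N'$ be the set of players who have no finest partition. In a finite game, the \emph{payoff parameter} is
\[
\omega=\big((\alpha_i)_i,\ (b_i)_{i\in N'}\big).
\]
A statement holds for \emph{generic payoffs} if, for any fixed values of the other primitives, it holds for all $\omega$ outside a closed set of Lebesgue measure zero. We never perturb the prior. When all players have finest partitions, we perturb only the $\alpha_i$.

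SW set $b_i=0$. The intercept can be absorbed into $f_i$ whenever the state determines the player's type, and one can always arrange this by recording types in the state. So $b_i$ adds no new games. Its role is to let us perturb away accidental ties between models, such as an exogenous $\xi=0$ in the example.

\section{General Results}\label{results}

We begin by extending SW's Propositions 1 and 2 to the present setting.

\begin{proposition}\label{exist}
A CVE exists for every $\up$. If $m(\up^n)\to0$ and $\sigma^n\in\cE(\up^n)$, then every weak accumulation point of $(\sigma^n)$ is in $\cE(0)$.
\end{proposition}

The converse calls for a condition on how models can tie.

\begin{definition}
The family $\cP_i$ is identified if the following holds for every $x\in\R^{T_i}$. Whenever two lotteries over $O_i(x)$ yield the same expected vector $P_\Pi x$, they yield the same distribution of $(P_\Pi x)(t)$ for each type $t$.
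\end{definition}

A \emph{tree} has root $T_i$, and the children of each non-terminal node partition that node. A \emph{pruning} is a partition obtained from $\{T_i\}$ by successively splitting some nodes into their children.

\begin{proposition}\label{families}
Under every prior, each of the following is identified:
\begin{enumerate}
\item[(i)] any family with a finest partition;
\item[(ii)] any collection of prunings of a fixed tree;
\item[(iii)] the family of all partitions with at most $K$ cells.
\end{enumerate}
\end{proposition}

Our main result follows. Distances between strategy profiles are in the maximum norm, and $d_H$ is the induced Hausdorff distance.

\begin{proposition}\label{main}
Suppose that the game is finite and every $\cP_i$ is identified. For generic payoffs, $\cE(0)$ is finite and there is a constant $C$ such that
\[
d_H\big(\cE(\up),\cE(0)\big)\le C\,m(\up)\le C\,s(\up)\qquad\text{for every }\up .
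\]
\end{proposition}

In SW's setting, then, the limits of CVE along any vanishing noise sequence are generically exactly the ABEE. If the finest partitions separate all types, they are exactly the Nash equilibria, including the mixed ones.

The proof describes behavior near a noiseless equilibrium by the player's expected prediction and by the way her types resolve indifference. Identification ensures that these coordinates determine her strategy. There is one tie condition per coordinate, and generically the resulting system is nonsingular. To keep the coordinates near their equilibrium values, a player must take both sides of each tie with non-negligible probability. This forces every tie to hold up to an error of order $m(\up)$. The same estimate, inside a fixed-point argument, produces a nearby CVE.

Section \ref{apps} shows that the rate is optimal and that genericity is needed. It also proves that identification cannot be dropped.

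\begin{proposition}\label{counter}
There is a finite two-player game with a commonly observed state for which the following holds on a nonempty open set of payoff parameters. The set $\cE(0)$ is a two-dimensional polygon, and no point on its relative boundary is an accumulation point of CVE under i.i.d.\ $N(0,s^2)$ noise as $s\downarrow0$.
\end{proposition}

This failure disappears if the selection criterion is perturbed. Suppose that player $i$'s ML agent adds a cost $\chi_i(\Pi)$ to \eqref{loss}, with or without noise.

\begin{proposition}\label{costs}
Consider a finite game with arbitrary families $\cP_i$. The conclusion of Proposition \ref{main} holds for all $(\alpha_i,b_i,\chi_i)_i$ outside a closed set of measure zero.
\end{proposition}

We do not claim that identification is necessary in the absence of costs. The game behind Proposition \ref{counter} has equally likely types, and we do not know whether a generic prior can replace identification.

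Finally, one direction of the convergence can be quantified with neither genericity nor identification.

\begin{proposition}\label{rates}
In every finite game there are $C,\kappa>0$ such that, for all $\up$, every $\sigma\in\cE(\up)$ is within $C\,m(\up)^\kappa$ of $\cE(0)$. If there are two players and each has a finest partition, the distance is also at most $C\,s(\up)^{2/3}$. The exponent $2/3$ is optimal for this class.
\end{proposition}

\section{Applications}\label{apps}

\subsection{Coordination}

In SW's illustrative game, two players observe a uniformly distributed $\theta\in\{0,1\}$ and choose $a_i\in\{0,1\}$. The outcome is $x_i=a_j$, and both partitions are feasible. The payoff is $-a_i$ in state $0$ and $a_i(\frac43x_i-1)$ in state $1$. In the three Nash equilibria, both players choose $a=1$ in state $1$ with probability $0$, $\frac34$ or $1$.

All three are regular in the sense of Appendix \ref{mainproof}. Two are strict, and the third solves the nonsingular system $\sigma_1(1\mid1)=\sigma_2(1\mid1)=\frac34$. Hence each is approached by CVE under every vanishing noise sequence.

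Now let the noise be i.i.d.\ uniform on $\{-s,s\}$, with $s\le\frac18$. If the opponent plays $1$ in state $1$ with probability $\frac34+s$, the fine partition is always selected. The belief in state $1$ is equally likely to be $\frac34+2s$ or $\frac34$. At the latter belief the player is indifferent, so she can play $1$ with total probability $\frac34+s$. This gives a CVE at distance $s=m(\up)$ from $\cE(0)$. For small $s$, the construction survives small changes in $\alpha$, which only move the thresholds. The rate in Proposition \ref{main} is therefore optimal.

\subsection{Congestion}\label{congestion}

Two players, each with a single type, choose $a_i\in\{0,1\}$. Let $x_i=a_j$ and $u_i=-a_ix_i$, and let $\sigma_i$ denote the probability of $a_i=1$. Then $\cE(0)=\{\sigma:\sigma_1\sigma_2=0\}$. Under centered Gaussian noise, a belief is nonpositive with probability at most $\frac12$. So $(1,0)$ is not a limit of CVE, and Proposition \ref{main} requires genericity.

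Next, let the noise equal $\delta$ and $-\delta$ with probability $\delta<\frac12$ each, and $0$ otherwise. Then $\sigma_1=\sigma_2=\delta$ is a CVE, in which a player chooses $1$ exactly when her belief is $0$. Since $s^2=2\delta^3$, its distance from $\cE(0)$ is $2^{-1/3}s^{2/3}$. This proves the last claim of Proposition \ref{rates}.

\subsection{Matching Cases to Benchmarks}

This example proves Proposition \ref{counter}. There are six equally likely, commonly observed states: three \emph{cases} $t\in\{1,2,3\}$ and three \emph{benchmarks}, indexed by $k\in\{-1,0,1\}$. Player 1's feasible partitions pair each case $t$ with a different benchmark $\pi(t)$, so they correspond to the six bijections $\pi$. Player 2 has only the fully fine partition.

Let $A_1=\{-1,0,1\}$ and $A_2=\{-1,1\}$. Player 1's outcome is $a_2$ in cases 1 and 2, zero in case 3, and $10k$ at benchmark $k$. Player 2's outcome is $a_1$. In the three cases, $u_1=a_1x_1-\frac52a_1^2$. In cases 1 and 2, $u_2=-a_2x_2$. All other types have payoff $u_i=a_i$, and thus a dominant action.

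Fix any $\omega$ close enough to this specification. Write $x$ for player 1's expected outcome, $v_k\approx10k$ for its exogenous value at benchmark $k$, and $\bar a_t$ for her mean action in case $t$. Her noiseless belief in case $t$ is $\frac12(x(t)+v_{\pi(t)})$, to which the strict best reply is $\pi(t)$. Up to a term independent of $\pi$, the squared bias is $-\frac16\sum_tx(t)v_{\pi(t)}$. Optimal pairings are therefore assortative. In case $t\in\{1,2\}$, player 2 prefers $-1$ if $\bar a_t$ is above a threshold $\tau_t\approx0$, and $1$ if it is below.

\medskip\noindent\emph{Noiseless equilibria.}
Suppose that case 3 does not maximize $x$ among the cases. The maximizers receive the highest benchmarks, so their mean actions sum to $1$. One of them, say $t$, has $\bar a_t\ge\frac12$. Player 2 then plays $-1$ in case $t$, and $x(t)\approx-1<x(3)$, a contradiction. By the symmetric argument, case 3 also minimizes $x$.

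Hence $x(1)=x(2)=x(3)$. This pins down player 2's strategy and requires her to mix, so $\bar a_1=\tau_1$ and $\bar a_2=\tau_2$. All pairings are now optimal. By Birkhoff's theorem, player 1's equilibrium strategies in the three cases are exactly the doubly stochastic matrices satisfying these two equations. The equations are independent, and they cut the four-dimensional Birkhoff polytope near its center. So $\cE(0)$ is a two-dimensional polygon, and every matrix on its relative boundary has a zero entry.

\medskip\noindent\emph{Gaussian noise.}
Write player 1's noise as $sZ_t$ in case $t$ and $sZ'_k$ at benchmark $k$. By \eqref{loss}, her ML agent maximizes
\begin{equation}\label{match}
\sum_t\big(z_tv_{\pi(t)}-Z_tZ'_{\pi(t)}\big),\qquad z_t=\frac{x(t)-x(3)}{s^2}.
\end{equation}
Take a convergent sequence of CVE with $s\to0$. Its limit is in $\cE(0)$ by Proposition \ref{exist}, so all three limiting mean actions are close to zero. With probability tending to one, player 1 plays $\pi(t)$ in case $t$.

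Suppose $z$ is unbounded. Along a subsequence, some $z_t$ moves infinitely far above both other coordinates, or infinitely far below both. By \eqref{match}, case $t$ is then paired with the corresponding extreme benchmark with probability tending to one. This gives $\bar a_t\to\pm1$, a contradiction.

So $z$ is bounded. Given a pairing $\pi$, set $Z_t=-R\pi(t)$ and $Z'_k=Rk$. For large $R$, the pairing $\pi$ uniquely maximizes \eqref{match} on a neighborhood of this point, uniformly along the sequence. Every pairing is thus chosen with probability bounded away from zero, and the limit matrix has no zero entry. \qed

\section{Related Literature}\label{lit}

The model and the one-sided convergence question are due to SW, and the proof of Proposition \ref{exist} is a standard extension of their fixed-point argument. Their jury example already contains a Nash equilibrium that is not a CVE at any positive noise level. Jehiel and Weber (2025) introduced equilibrium with $K$-means analogy classes and showed that mixing over partitions may be needed. They also motivate the concept by a learning model with small perturbations. Spiegler (2025) adds a size penalty to the noiseless prediction error. Proposition \ref{costs} borrows the idea of a penalty, but lets it vary freely across partitions.

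Proposition \ref{main} is in the tradition of Harsanyi's (1973a,b) theorems on purification and generic regularity; see also Govindan, Reny and Robson (2003). With a single feasible partition, training noise is an exogenous payoff shock, and the qualitative conclusion is a form of purification. Friedman and Mezzetti (2005) and Friedman (2022) study noise in beliefs without model selection. Under model selection, the belief error depends discontinuously on opponents' behavior and need not vanish with the noise. In addition, models and actions are chosen by different objectives. Proposition \ref{counter} shows that purification can then fail on an open set of payoffs.

Our use of semi-algebraic sets follows Blume and Zame (1994), and the linear error bound behind Proposition \ref{rates} is of the kind studied by Robinson (1981). Selecting a pruning by cross-validation goes back to Breiman et al.\ (1984). The proof of Proposition \ref{families}(iii) starts from three known properties of one-dimensional $K$-means: optimal cells are intervals, costs satisfy a Monge inequality (Wu 1991), and the optimal cost is convex in $K$ (Aggarwal, Schieber and Tokuyama 1994). We include their proofs, since we need strict versions of the first two.

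\appendix
\section{Proofs}

We identify pure strategies with their arrays of action probabilities. The symbol $\delta_z$ denotes a point mass at $z$, and $|\cdot|$ is the Euclidean norm. Constants $C$ may change from line to line, but never depend on the noise distribution.

\subsection{Proof of Proposition \ref{exist}}\label{existproof}

Let $\Lambda_i(x,\up_i)$ be the set of laws of $(\Pi,g)$ over all random triples in which $\ve\sim\up_i$ and $(\Pi,g)$ is almost surely compatible with $(x,\ve)$. This set is convex. The compatible quadruples $(x,\ve,\Pi,g)$ form a closed set, whose sections at each $(x,\ve)$ are nonempty and compact. A Borel selection therefore exists, and $\Lambda_i$ is nonempty.

Suppose $x^n\to x$ and $\up_i^n\to\up_i$ weakly, and take corresponding triples. The laws of $(x^n,\ve^n,\Pi^n,g^n)$ are tight. By the portmanteau theorem, each weak accumulation point is concentrated on the closed set of compatible quadruples. So $\Lambda_i$ has a closed graph in $(x,\up_i)$.

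The map $\sigma\mapsto x_i^\sigma$ is weakly continuous. Hence the correspondence that sends $\sigma$ to the profiles induced by $\prod_i\Lambda_i(x_i^\sigma,\up_i)$ has a closed graph and nonempty convex values. The Kakutani--Fan--Glicksberg theorem gives a CVE. Since $m(\up^n)\to0$ implies $\up_i^n\to\delta_0$ weakly, the closed graph also gives the second claim. \qed

\subsection{Proof of Proposition \ref{families}}

Drop the player index, fix $x$, and put $p_\Pi=P_\Pi x$. Taking differences of lotteries, identification says that for real coefficients $(c_\Pi)_{\Pi\in O(x)}$,
\begin{equation}\label{signed}
\sum_\Pi c_\Pi=0,\quad\sum_\Pi c_\Pi p_\Pi=0\quad\Longrightarrow\quad\sum_\Pi c_\Pi\delta_{p_\Pi(t)}=0\ \text{ for all }t.
\end{equation}
Fix coefficients satisfying the left-hand side.

\medskip\noindent\emph{(i)} If $\Pi^\circ$ is finest, then $D_\Pi(x)=D_{\Pi^\circ}(x)+\|p_\Pi-p_{\Pi^\circ}\|^2$. All optimal partitions make the same prediction.

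\medskip\noindent\emph{(ii)} For a non-terminal node $M$ and $t\in M$, let $M_t$ be the child containing $t$. Put $d_M(t)=x(M_t)-x(M)$ on $M$, and $d_M=0$ elsewhere. Each $d_M$ has mean zero on $M$ and is constant on its children, so these vectors are mutually orthogonal. Summing over the nodes that $\Pi$ splits,
\[
p_\Pi=x(T)\mathbf 1+\sum_Md_M,\qquad
\delta_{p_\Pi(t)}=\delta_{x(T)}+\sum_{M\ni t}\big(\delta_{x(M_t)}-\delta_{x(M)}\big).
\]
By the first identity, for each $M$ either $d_M=0$ or the coefficients of the prunings that split $M$ sum to zero. The second identity then gives \eqref{signed}.

\medskip\noindent\emph{(iii)} Let $x$ take $V$ distinct values. If $V\le K$, every optimal partition predicts $x$. Assume $V>K$.

\emph{Step 1: optimal cells are intervals.} An optimal partition has $K$ distinct cell means. Otherwise we could merge cells with equal means and split a cell on which $x$ is not constant, strictly lowering the bias.

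Suppose $x(t)$ is weakly closer to the mean of another cell $M'$ than to the mean of its own. Then $x(t)\ne x(M')$, because the means are distinct. Moving $t$ to $M'$ at the old predictions does not raise the error, and recomputing the means strictly lowers it. So each $x(t)$ is strictly closest to its own cell mean. Numbering the values of $x$ in increasing order, each cell therefore consists of all types whose values are numbered in some interval $(a,b]$, with $0\le a<b\le V$.

\emph{Step 2: optimal cells are not strictly nested.} Let $w(M)=\sum_{t\in M}\mu(t)(x(t)-x(M))^2$. For adjacent intervals $M<M'$,
\[
w(M\cup M')-w(M)-w(M')=\frac{\mu(M)\mu(M')}{\mu(M)+\mu(M')}\big(x(M')-x(M)\big)^2 .
\]
This strictly increases when $M$ is extended to the left. Hence, for $a\le a'<b'\le b$,
\begin{equation}\label{monge}
w(a,b']+w(a',b]\le w(a,b]+w(a',b'],
\end{equation}
with strict inequality if $a<a'$ and $b'<b$.

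Suppose one interval partition contains $(a,b]$ and another contains $(a',b']$. We can \emph{exchange} their tails. One new partition follows the first up to $a$, uses $(a,b']$, and then follows the second. The other follows the second up to $a'$, uses $(a',b]$, and then follows the first. The total number of cells is unchanged, and \eqref{monge} compares the total biases.

Let $B(k)$ be the least squared bias with exactly $k$ intervals. We claim that
\begin{equation}\label{convex}
B(K-j)+B(K+j)\ge2B(K)
\end{equation}
whenever both terms are defined. For $j\ge1$, take minimizers with cut points $0=a_0<\dots<a_{K-j}=V$ and $0=a'_0<\dots<a'_{K+j}=V$. The inequality $a'_{l+j}\le a_l$ fails at $l=0$ and holds at $l=K-j$. At the first $l$ where it holds, $a_{l-1}<a'_{l+j-1}<a'_{l+j}\le a_l$. Exchanging there produces two partitions with $K$ cells each, which proves \eqref{convex}.

If two optimal partitions had cells with $a<a'<b'<b$, an exchange would yield $2K$ cells in all and total squared bias below $2B(K)$. This contradicts \eqref{convex}.

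\emph{Step 3: all cell coefficients vanish.} Put $c_M=\sum_{\Pi\ni M}c_\Pi$. It suffices to show that every $c_M$ is zero. Otherwise, by Step 2, list the cells with $c_M\ne0$ as $M_1,\dots,M_r$ so that both endpoints are nondecreasing. Their means are then strictly increasing. Let $\gamma_l=c_{M_1}+\dots+c_{M_l}$, with $\gamma_0=0$, and let $h\in\{0,\dots,r\}$ maximize $\gamma_h$.

The listed cells that contain a given type form a consecutive block $M_{i+1},\dots,M_j$. Some type has a nonempty block with $h\in\{i,j\}$. Indeed, take a type in $M_1$ if $h=0$, in $M_r$ if $h=r$, and in exactly one of $M_h,M_{h+1}$ otherwise. For this type, $\sum_\Pi c_\Pi=0$ gives $\gamma_i=\gamma_j=\gamma_h$. The condition $\sum_\Pi c_\Pi p_\Pi=0$ and summation by parts give
\[
0=\sum_{l=i+1}^{j}c_{M_l}\,x(M_l)=\sum_{l=i+1}^{j-1}(\gamma_h-\gamma_l)\big(x(M_{l+1})-x(M_l)\big).
\]
All terms on the right are nonnegative, so $\gamma_i=\gamma_{i+1}=\dots=\gamma_j$. Thus $c_{M_{i+1}}=0$, a contradiction. \qed

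\subsection{Lemma \ref{oracle}}

From now on the game is finite. If player $i$ has a finest partition $\Pi^\circ$, put $\cQ_i=\{\Pi^\circ\}$ and relabel each compatible pair $(\Pi,g)$ as $(\Pi^\circ,g)$. Otherwise put $\cQ_i=\cP_i$. An \emph{option} is a pair $j=(\Pi,g)$ with $\Pi\in\cQ_i$.

We regard $\Lambda_i$ as a set of lotteries over options. It retains the properties shown in Appendix \ref{existproof}. Let $\sigma(\lambda)$ be the strategy profile induced by lotteries $\lambda=(\lambda_i)$. The CVE are the profiles $\sigma(\lambda)$ with $\lambda_i\in\Lambda_i(x_i^{\sigma(\lambda)},\up_i)$ for all $i$, and we also call such $\lambda$ an equilibrium.

An option $(\Pi,g)$ is \emph{$d$-optimal} at $x$ if $D_\Pi(x)\le\min_{\Pi'\in\cQ_i}D_{\Pi'}(x)+d^2$ and $g$ is a best reply to some $z$ with $\|z-P_\Pi x\|\le d$.

\begin{lemma}\label{oracle}
A pair compatible with $(x,\ve)$ gives an $\|\ve\|$-optimal option at $x$. The options that arise at $\ve=0$ are exactly the $0$-optimal ones.
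\end{lemma}

\begin{proof}
Without relabeling, this follows from \eqref{loss} and $\|P_\Pi\ve\|\le\|\ve\|$. With a finest partition, the belief $z=P_\Pi(x+\ve)$ lies in the range of $P_{\Pi^\circ}$. Therefore
\[
\|z-P_{\Pi^\circ}x\|^2+D_{\Pi^\circ}(x)=\|z-x\|^2\le D_{\Pi^\circ}(x)+\|\ve\|^2 ,
\]
and $\|z-P_{\Pi^\circ}x\|\le\|\ve\|$. Finally, $\Pi^\circ$ itself minimizes \eqref{loss} when $\ve=0$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{mainproof}

After removing finitely many hyperplanes from the space of $\alpha$, we may assume that each type has at most two best actions at any belief, and that two tied actions have different slopes $\beta_i$. Call these the \emph{lower} and \emph{upper} action, according to slope.

\paragraph{Local coordinates}
Fix a noiseless equilibrium $\lambda^*$, with profile $\sigma^*$ and outcomes $x_i^*$. Consider one player and drop her index. Call an option \emph{active} if it is $0$-optimal at $x^*$. Let $O$ be the set of partitions in $\cQ$ that minimize $D_\Pi(x^*)$, and put $p_\Pi=P_\Pi x^*$.

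Choose $\Pi_0,\dots,\Pi_k\in O$ whose predictions $p_0,\dots,p_k$ form an affine basis of the affine hull of $\{p_\Pi:\Pi\in O\}$. Define $c(\Pi)\in\R^k$ by $p_\Pi=p_0+\sum_lc_l(\Pi)(p_l-p_0)$. By \eqref{signed},
\begin{equation}\label{affine}
\delta_{p_\Pi(t)}=\delta_{p_0(t)}+\sum_{l=1}^kc_l(\Pi)\big(\delta_{p_l(t)}-\delta_{p_0(t)}\big)\qquad(\Pi\in O,\ t\in T).
\end{equation}

A \emph{kink} is a pair $e=(t_e,\tau_e)$ such that $\tau_e=p_\Pi(t_e)$ for some $\Pi\in O$, and type $t_e$ has two best actions at the belief $\tau_e$. Denote the lower one by $a_e^-$ and the upper one by $a_e^+$. For each kink, fix one such $\Pi$ and let $M_e$ be its cell containing $t_e$. By \eqref{affine}, there is an affine function $W_e$ with
\[
W_e(c(\Pi))=\mathbf 1\{p_\Pi(t_e)=\tau_e\}\qquad(\Pi\in O).
\]

Give an active option $j=(\Pi,g)$ the coordinates $y(j)=(c(\Pi),r(j))$, where
\[
r_e(j)=\mathbf 1\{p_\Pi(t_e)=\tau_e,\ g(t_e)=a_e^+\}.
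\]
Let $g_l$ be the best reply to $p_l$ that resolves all ties in favor of the lower action. Let $v_e$ be the array that moves unit probability from $a_e^-$ to $a_e^+$ at type $t_e$. Define
\[
S(c,r)=g_0+\sum_lc_l(g_l-g_0)+\sum_er_ev_e .
\]
Pushing \eqref{affine} forward by the lower best reply shows that $g=S(y(j))$ for every active $j=(\Pi,g)$.

Let $Y$ be the convex hull of these points $y(j)$. It contains $(c(\Pi_l),0)$ for $l=0,\dots,k$, and for each $e$ it contains two points that differ only in $r_e$. So $Y$ has full dimension. The point $y^*=(c^*,r^*)=\sum_j\lambda^*(j)y(j)$ lies in $Y$, and $S(y^*)$ is the player's equilibrium strategy.

The \emph{tie functions}
\[
h_l(x)=\tfrac12\big(D_{\Pi_0}(x)-D_{\Pi_l}(x)\big),\qquad h_e(x)=x(M_e)-\tau_e
\]
vanish at $x^*$. Their derivatives there, in direction $\Delta$, are
\[
H_l(\Delta)=\langle p_l-p_0,\Delta\rangle,\qquad H_e(\Delta)=\Delta(M_e).
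\]
Write $H^c=(H_l)_l$ and $H=(H^c,(H_e)_e)$.

Now stack the players' coordinates, and extend $\sigma\mapsto x_i^\sigma$ to all real arrays by its polynomial formula. The map $F(y)=\big(h_i(x_i^{S(y)})\big)_i$ has as many components as variables, say $n$. Call $\lambda^*$ \emph{regular} if:
\begin{enumerate}
\item[(R1)] $y_i^*$ is interior to $Y_i$ for every $i$;
\item[(R2)] $L=DF(y^*)$ is invertible;
\item[(R3)] for each player and kink $e$, if $M\ni t_e$ is a cell of a partition in $O$ and $x^*(M)=\tau_e$, then $\Delta\mapsto\Delta(M)-\Delta(M_e)$ is a linear combination of $H_1,\dots,H_k$.
\end{enumerate}
Conditions on zero-dimensional spaces are understood to hold.

\begin{lemma}\label{generic}
For generic payoffs, every noiseless equilibrium is regular and $\cE(0)$ is finite.
\end{lemma}

\begin{proof}
The \emph{pattern} of an equilibrium records, for each player, the set $O$, the chosen partitions $\Pi_l$ and cells $M_e$, the equalities $p_\Pi(t)=p_{\Pi'}(t)$ that hold, and the best actions at each $p_\Pi(t)$. There are finitely many patterns. The pattern determines the linear system \eqref{affine} in the unknown $c(\Pi)$, and taking means shows that its solution is unique. So the pattern determines $S$ and the polytopes $Y_i$. With
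\[
\tau_e=\frac{\alpha(a_e^-,t_e)-\alpha(a_e^+,t_e)}{\beta(a_e^+,t_e)-\beta(a_e^-,t_e)},
\]
it also determines $F$ as a polynomial in $(y,\omega)$.

Fix a pattern that occurs. Let $U$ be the open set of $(y,\omega)$ at which, for each player, the vectors $P_{\Pi_l}x_i^{S(y)}$, $l=0,\dots,k$, are affinely independent. Every equilibrium with this pattern gives a zero of $F$ in $U$.

The derivative $D_\omega F$ is onto throughout $U$. First, a player with $k>0$ is in $N'$, and the gradients $P_{\Pi_l}x-P_{\Pi_0}x$ of her functions $h_l$ with respect to $b_i$ are independent. Second, $\alpha$ leaves the $h_l$ unchanged and moves the $\tau_e$ independently. To see this, order a type's kinks from left to right. The upper action at a kink is steeper than every action at an earlier kink, so the derivatives with respect to the $\alpha(a_e^+,t_e)$ form an invertible triangular matrix.

We use the transversality theorem in the following form. If a smooth map on an open set has a surjective derivative in $\omega$, then for almost every $\omega$ its derivative in the remaining variables is surjective at every zero. In particular, it has no zeros when there are more equations than remaining variables.

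Applied to $F$, this gives (R2). Applied to the restriction of $F$ to the hyperplane of a facet of $\prod_iY_i$, with $n$ equations in $n-1$ variables, it gives (R1). Condition (R3) is trivial for players outside $N'$. For $i\in N'$ and given $M,M_e$, consider the open subset of $U$ on which $\Delta\mapsto\Delta(M)-\Delta(M_e)$ is independent of the derivatives of her $h_l$. Append the equation $x_i^{S(y)}(M)=x_i^{S(y)}(M_e)$ to $F=0$. The derivative in $\omega$ is still onto, and there are now $n+1$ equations in $n$ variables. This gives (R3).

Each of the finitely many exceptional sets is null, and is semi-algebraic by the Tarski--Seidenberg theorem. Its closure is therefore null as well. For the remaining $\omega$, the zeros of each $F(\cdot,\omega)$ in $U$ form a discrete semi-algebraic set, which is finite. Hence $\cE(0)$ is finite.
\end{proof}

\paragraph{The main estimate}
Fix a regular $\lambda^*$ and write $m=m(\up)$. Give every inactive option of player $i$ the coordinates $y_i^*$. For any lotteries $\lambda$, let $y(\lambda)=(c(\lambda),r(\lambda))$ be the expected coordinates, and put
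\[
\zeta(\lambda)=\sigma(\lambda)-S(y(\lambda)).
\]
Only inactive options contribute to $\zeta(\lambda)$, so its norm is at most a constant times their total probability.

\begin{lemma}\label{key}
There are $\rho\in(0,1)$ and $C_0$ such that the following holds for each player. Let $m\le\rho$, $\|\Delta\|\le\rho$ and $\lambda\in\Lambda(x^*+\Delta,\up)$. Then:
\begin{enumerate}
\item[(a)] inactive options have probability at most $C_0m$;
\item[(b)] if $|y(\lambda)+qH(\Delta)-y^*|\le\rho$ for some $q\ge0$, then $|H(\Delta)|\le C_0(m+\|\Delta\|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many options, and each inactive one strictly violates an optimality condition at $x^*$. So there is $d_0\in(0,1)$ such that, for $\|\Delta\|\le d_0$, every $d_0$-optimal option at $x=x^*+\Delta$ is active. Take $\rho\le d_0$. Realize $\lambda$ by a random triple, and let $\cG$ be the event $\|\ve\|\le d_0$. Then
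\begin{equation}\label{tail}
\bbP(\cG^c)\le m/d_0,\qquad\bbE\big[\|\ve\|\mathbf 1_{\cG}\big]\le m .
\end{equation}
By Lemma \ref{oracle}, the chosen option is active on $\cG$. This proves (a). For (b), we omit the argument of $H$.

\emph{Ties between partitions.} For $\Pi,\Pi'\in O$, expanding around $x^*$ gives
\[
D_\Pi(x)-D_{\Pi'}(x)=2\big(c(\Pi')-c(\Pi)\big)\cdot H^c+\|P_{\Pi'}\Delta\|^2-\|P_\Pi\Delta\|^2 .
\]
On $\cG$, if $\Pi$ is the partition in the chosen option, the left side is at most $\|\ve\|^2$ for every $\Pi'\in O$. By (R1), the convex hull of the $c(\Pi')$ contains a ball of some radius $\rho_0>0$ around $c^*$. Maximizing over $\Pi'$, we obtain on $\cG$
\[
(c(\Pi)-c^*)\cdot H^c\ge\rho_0|H^c|-\tfrac12\big(\|\ve\|^2+\|\Delta\|^2\big).
\]
Take expectations, using \eqref{tail} and the boundedness of the coordinates:
\[
(c(\lambda)-c^*)\cdot H^c\ge\rho_0|H^c|-C(m+\|\Delta\|^2).
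\]
By the hypothesis of (b), the left side is at most $\rho|H^c|-q|H^c|^2\le\rho|H^c|$. Taking $\rho\le\rho_0/2$ gives
\begin{equation}\label{Hc}
|H^c|\le C(m+\|\Delta\|^2).
\end{equation}

\emph{Ties between actions.} If $|H^c|\ge\rho|H|$, then (b) follows from \eqref{Hc}. Suppose otherwise. The hypothesis gives $q|H|\le R:=1+\operatorname{diam}Y$, and hence
\[
|c(\lambda)-c^*|\le\rho+q|H^c|\le\rho(1+R).
\]
The affine functions $r_e$ and $W_e(c)-r_e$ are nonconstant and nonnegative on $Y$. By (R1), there is $\eta>0$ such that all of them are at least $3\eta$ at $y^*$. Choose $\rho$ so small that $\rho+\rho/d_0\le\eta$, and that $|W_e(c)-W_e(c^*)|\le\eta$ whenever $|c-c^*|\le\rho(1+R)$.

Suppose $H_e>0$. The hypothesis gives $r_e(\lambda)\le r_e^*+\rho$, so
\[
W_e(c(\lambda))-r_e(\lambda)\ge2\eta-\rho .
\]
The left side is the expectation of a $[0,1]$-valued variable. On $\cG$, this variable is the indicator of $\{p_\Pi(t_e)=\tau_e,\ g(t_e)=a_e^-\}$. So the intersection of that event with $\cG$ has probability at least $\eta$.

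On this intersection, let $M$ be the cell of $\Pi$ containing $t_e$. By Lemma \ref{oracle}, $a_e^-$ is optimal at a belief within $C\|\ve\|$ of $x(M)=\tau_e+\Delta(M)$. Such a belief is at most $\tau_e$, so $\Delta(M)\le C\|\ve\|$. By (R3),
\[
H_e\le C(\|\ve\|+|H^c|).
\]
Averaging over the intersection and using \eqref{tail} gives $H_e\le C(m/\eta+|H^c|)$.

If $H_e<0$, then $r_e(\lambda)\ge r_e^*-\rho\ge3\eta-\rho$, and the same argument with $a_e^+$ bounds $-H_e$. Together with \eqref{Hc}, this proves (b).
\end{proof}

Return to stacked coordinates. Let $d=|y-y^*|\le1$, and let $\lambda$ satisfy the bound in (a) for every player. Put $\Delta_i=x_i^{S(y)+\zeta(\lambda)}-x_i^*$ and $H=(H_i(\Delta_i))_i$. Taylor's theorem gives
\begin{equation}\label{taylor}
\|\Delta_i\|\le C(d+m),\qquad|H-L(y-y^*)|\le C(d^2+m).
\end{equation}
If the conclusion of (b) holds for every player, then (R2) and \eqref{taylor} give $d\le C(m+d^2)$. Consequently, there are $\bar\rho>0$ and $C_1$ such that in this case
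\begin{equation}\label{linear}
d\le\bar\rho\quad\Longrightarrow\quad d\le C_1m .
\end{equation}

\paragraph{There is a CVE near $\sigma^*$}
Fix a small $\rho_1\le\min\{\bar\rho,\rho/2\}$, and then let $m$ be small relative to $\rho_1$. Let $\mathcal B$ be the closed ball of radius $\rho_1$ around $y^*$. Let $\mathcal L$ be the compact convex set of lottery profiles satisfying the bound in (a). On $\mathcal B\times\mathcal L$, consider the correspondence
\[
(y,\lambda)\mapsto\Big\{\operatorname{proj}_{\mathcal B}\big(y+L^{-1}(y-y(\lambda))\big)\Big\}\times\prod_i\Lambda_i\big(x_i^{S(y)+\zeta(\lambda)},\up_i\big).
\]
By \eqref{taylor}, $\|\Delta_i\|\le\rho$ on this domain, so (a) shows that the correspondence maps the domain into itself. Kakutani's theorem gives a fixed point $(y,\lambda)$. The projection condition says that
\begin{equation}\label{normal}
y=y(\lambda)+qL(y-y^*)
\end{equation}
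for some $q\ge0$, where $q=0$ can be taken if $d<\rho_1$.

Suppose $d=\rho_1$. Then \eqref{normal} gives $q\le C/\rho_1$. By \eqref{taylor},
\[
|y(\lambda)+qH-y^*|\le\rho_1+C(\rho_1+m/\rho_1)\le\rho,
\]
given our choice of $\rho_1$ and $m$. So (b) applies to every player, and \eqref{linear} gives $\rho_1\le C_1m$. This is false for small $m$.

Hence $d<\rho_1$ and $y=y(\lambda)$. It follows that $S(y)+\zeta(\lambda)=\sigma(\lambda)$, so $\sigma(\lambda)$ is a CVE. Part (b) applies with $q=0$, and \eqref{linear} gives $|\sigma(\lambda)-\sigma^*|\le Cm$.

Since $\cE(0)$ is finite, the constants can be chosen uniformly over $\sigma^*$. Since $\cE(\up)$ is never empty and strategies are bounded, enlarging $C$ removes the restriction to small $m$.

\paragraph{Every CVE is near $\cE(0)$}
Suppose there are equilibria $\lambda^\nu$ under noise $\up^\nu$ such that the distance from $\sigma(\lambda^\nu)$ to $\cE(0)$ exceeds $\nu\,m(\up^\nu)$, for $\nu=1,2,\dots$. Then $m(\up^\nu)\to0$. By the closed graph of $\Lambda_i$, a subsequence converges to a noiseless equilibrium $\lambda^*$, which is regular.

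In the coordinates of $\lambda^*$, we have $y(\lambda^\nu)\to y^*$ and $x_i^{\sigma(\lambda^\nu)}\to x_i^*$. For large $\nu$, Lemma \ref{key} applies with $q=0$. Then \eqref{linear}, with $y=y(\lambda^\nu)$, gives $|\sigma(\lambda^\nu)-\sigma^*|\le C\,m(\up^\nu)$. This is a contradiction. \qed

\subsection{Proof of Proposition \ref{costs}}

Set $\cQ_i=\cP_i$ for every player, and replace $D_\Pi$ by $D_\Pi+\chi_i(\Pi)$. Lemma \ref{oracle} still holds. In the local coordinates, let $\Pi_0,\dots,\Pi_k$ list \emph{all} of $O$. Put $c(\Pi_0)=0$, and let $c(\Pi_l)$ be the $l$-th unit vector. Then \eqref{affine} holds trivially, and the pattern again determines $S$ and the $Y_i$.

In Lemma \ref{generic}, let $\omega=(\alpha,b,\chi)$ and let $U$ be the whole space. The cost $\chi_i(\Pi_l)$, $l\ge1$, moves only $h_l$, while $\alpha$ moves the $h_e$ independently. So $D_\omega F$ is onto, which gives (R1), (R2) and finiteness as before. If $M\ne M_e$, the difference $x(M)-x(M_e)$ is moved by $b_i$ and is unaffected by $(\alpha,\chi)$. Appending it preserves surjectivity, so generically only $M=M_e$ occurs in (R3).

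The rest of the proof uses neither identification nor the affine independence of the $p_l$, and applies unchanged. \qed

\subsection{Proof of Proposition \ref{rates}}

For an option $j=(\Pi,g)$ of player $i$, put $p=P_\Pi x$ and define its \emph{gap}
\[
G_{ij}(x)=D_\Pi(x)-\min_{\Pi'\in\cQ_i}D_{\Pi'}(x)+\sum_t\Big[\max_au_i(a,t,p(t))-u_i(g(t),t,p(t))\Big].
\]
Let
\[
\Psi(\lambda)=\max_{i,j}\min\big\{\lambda_i(j),\,G_{ij}(x_i^{\sigma(\lambda)})\big\}.
\]
This function is nonnegative, continuous and semi-algebraic on a product of simplices. Its zero set $\mathcal Z$ is the nonempty set of noiseless equilibria.

For $d\le1$, a $d$-optimal option has gap at most $Cd$. By Lemma \ref{oracle}, an option with a larger gap is chosen only when $\|\ve_i\|>d$. So every equilibrium $\lambda$ under $\up$ satisfies
\[
\Psi(\lambda)\le\max\Big\{Cd,\ \max_i\bbP(\|\ve_i\|>d)\Big\}.
\]
By Markov's inequality, $d=m^{1/2}$ gives $\Psi\le Cm^{1/2}$ when $m<1$, and $d=s^{2/3}$ gives $\Psi\le Cs^{2/3}$ when $s<1$. Since $\Psi\le1$, both bounds hold in general.

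The {\L}ojasiewicz inequality (Bochnak, Coste and Roy 1998, Corollary 2.6.7) concerns continuous semi-algebraic functions $\phi,\psi$ on a compact semi-algebraic set. It states that if $\phi$ vanishes wherever $\psi$ does, then $|\phi|^N\le C|\psi|$ for some positive integer $N$ and some $C$. Taking $\phi=\operatorname{dist}(\cdot,\mathcal Z)$ and $\psi=\Psi$ proves the first claim, because $\sigma(\cdot)$ is linear.

With two players and finest partitions, $x_i^{\sigma(\lambda)}$ is affine in $\lambda$ and the bias terms in $G_{ij}$ cancel. So $\Psi$ is piecewise affine. Take a finite triangulation of its domain such that $\Psi$ is affine on each simplex, and let $\psi_0>0$ be a lower bound on its positive values at vertices. The barycentric weight that $\lambda$ places on vertices outside $\mathcal Z$ is at most $\Psi(\lambda)/\psi_0$. The remaining vertices of its simplex, if any, span a face contained in $\mathcal Z$. Hence $\operatorname{dist}(\lambda,\mathcal Z)\le C\Psi(\lambda)\le Cs^{2/3}$. Optimality was shown in Section \ref{congestion}. \qed

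\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aggarwal, A., B. Schieber and T. Tokuyama (1994). Finding a minimum-weight $k$-link path in graphs with the concave Monge property and applications. \emph{Discrete \& Computational Geometry} 12.
\item Blume, L. and W. Zame (1994). The algebraic geometry of perfect and sequential equilibrium. \emph{Econometrica} 62.
\item Bochnak, J., M. Coste and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.
\item Breiman, L., J. Friedman, R. Olshen and C. Stone (1984). \emph{Classification and Regression Trees}. Wadsworth.
\item Friedman, E. (2022). Stochastic equilibria: Noise in actions or beliefs? \emph{American Economic Journal: Microeconomics} 14.
\item Friedman, J. W. and C. Mezzetti (2005). Random belief equilibrium in normal form games. \emph{Games and Economic Behavior} 51.
\item Govindan, S., P. Reny and A. Robson (2003). A short proof of Harsanyi's purification theorem. \emph{Games and Economic Behavior} 45.
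\item Harsanyi, J. (1973a). Games with randomly disturbed payoffs: A new rationale for mixed-strategy equilibrium points. \emph{International Journal of Game Theory} 2.
\item Harsanyi, J. (1973b). Oddness of the number of equilibrium points: A new proof. \emph{International Journal of Game Theory} 2.
\item Jehiel, P. (2005). Analogy-based expectation equilibrium. \emph{Journal of Economic Theory} 123.
\item Jehiel, P. and G. Weber (2025). Endogenous clustering and analogy-based expectation equilibrium. \emph{Review of Economic Studies}, doi:10.1093/restud/rdaf054.
\item Robinson, S. (1981). Some continuity properties of polyhedral multifunctions. \emph{Mathematical Programming Study} 14.
\item Spiegler, R. (2025). Machine-learning to trust. arXiv:2507.10363.
\item Spiegler, R. and S. Waizmann (2026). Cross-validation equilibrium. arXiv:2606.12571.
\item Wu, X. (1991). Optimal quantization by matrix searching. \emph{Journal of Algorithms} 12.
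\end{list}

\end{document}
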